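\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\ub}{\mathrm{ub}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\FOT}{\ensuremath{\mathcal{L}^2}}
\newcommand{\LT}[1]{\ensuremath{\mathcal{L}^2#1\mathrm{T}}}
\newcommand{\LE}[1]{\ensuremath{\mathcal{L}^2#1\mathrm{E}}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\NExpTime}{\textsc{NExpTime}}
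\newcommand{\TwoExpSpace}{2\textsc{-ExpSpace}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sizeOf}[1]{\lVert #1 \rVert}

\title{Satisfiability and Finite Satisfiability for Two-Variable, First-Order Logic with one Transitive Relation are 2-ExpSpace-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Write $\FOT$ for the \emph{two-variable fragment}: relational first-order logic with equality, restricted to the variables $x$ and $y$. Every satisfiable $\FOT$-sentence has a finite model, and deciding satisfiability is \NExpTime-complete~\cite{GKV}. Transitivity cannot be expressed in $\FOT$, and so has to be imposed semantically. Following Pratt-Hartmann~\cite{PH}, we write $\LT{k}$ for $\FOT$ with $k$ distinguished predicates that must denote \emph{transitive relations}, and $\LE{k}$ when they must denote \emph{equivalence relations}. Most of these logics have satisfiable sentences without finite models, so that satisfiability and finite satisfiability are separate problems.

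Earlier work gives the following picture.
(i) Both problems are \NExpTime-complete for $\LE{1}$~\cite{KO}, 2-\NExpTime-complete for $\LE{2}$~\cite{KMPT}, and undecidable for $\LE{3}$~\cite{KO}.
(ii) Both are undecidable for $\LT{2}$~\cite{Kie05}.
(iii) Both are 2-\textsc{ExpTime}-hard for $\LT{1}$~\cite{Kie03}.
(iv) A finitely satisfiable $\LT{1}$-sentence has a model of triply exponential size, which puts finite satisfiability in 3-\NExpTime~\cite{PH}.
(v) Decidability of general satisfiability for $\LT{1}$ has remained open. Szwast and Tendera announced a proof~\cite{ST13}, but later found that it covers only sentences whose existential quantifiers are guarded by the transitive relation~\cite{ST19}. Marzec and Tendera~\cite{MT} obtained partial results on the complementary fragment, in which witnesses are incomparable.

This article settles both problems for $\LT{1}$. We show that \emph{satisfiability and finite satisfiability are both \TwoExpSpace-complete} (Theorem~\ref{theo:main}). For finite satisfiability, this improves the upper bound in~(iv) and the lower bound in~(iii) until they meet. For general satisfiability, it answers the question in~(v). We also show that the triply exponential model size in~(iv) is unavoidable. The lower bounds need no equality and no binary predicate other than the transitive one.

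We begin with partial orders whose nodes carry \emph{sets} of colours, subject to conditions on the colours found above, below and incomparable to each node. Such an order can be rearranged into a bounded number of chains, together with further nodes that may be copied freely. The existence of suitable chains reduces to satisfiability in temporal logic over the reals, and the missing witnesses can then be supplied one at a time. The resulting procedure uses space exponential in the number of colours. Next, we reduce $\LT{1}$ to this problem, taking the cliques of the transitive relation as nodes. There are doubly exponentially many relevant kinds of clique, but exponentially many colours suffice. Finally, we obtain the lower bounds by making cliques carry messages along a chain.

Several ingredients come from earlier work. Our layers and blocks adapt the factorizations of~\cite{PH}, which is also the source of the idea of securing incomparable witnesses by taking two copies of a node. Our labels are close to the splices of~\cite{ST19}. The duplication of non-royal cliques extends the treatment of kings in~\cite{GKV,PH}. The orders of Sec.~\ref{subsec:spines} are Mazurkiewicz traces~\cite{DR}, indexed here by arbitrary sets of reals, and the storage of long counters in equivalence classes is familiar from~\cite{KMPT}.

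For comparison, $\FOT$ with one \emph{linear} order is \NExpTime-complete~\cite{Otto}. With two linear orders, finite satisfiability is \ExpSpace-complete~\cite{SZ,BKS}, and satisfiability is decidable~\cite{TZ}.

An example of Kiero\'nski, reported in~\cite{PH}, shows the difficulty with infinite models. Require that the $p$-elements form a non-empty chain and the $q$-elements an anti-chain, that each $p$-element be incomparable to some $q$-element, and that each $q$-element lie below some $p$-element. In a finite order, a witness above an element can always be replaced by a maximal witness of the same type. Here the chain can have no maximum, and the $q$-elements need witnesses ever higher up. Placing an element below such a witness creates further comparabilities by transitivity, and these may destroy incomparable witnesses elsewhere. Lemma~\ref{lma:edge} gives conditions under which a sufficiently high choice does no such damage.

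\section{Preliminaries}

Signatures consist of unary and binary predicates, and the distinguished transitive predicate is $\ft$. The length of $\phi$ is $\sizeOf{\phi}$. A quantity is \emph{exponential} in $n$ if it is at most $2^{p(n)}$ for a fixed polynomial $p$; similarly for doubly and triply exponential. We write $\tp[a]$ for the atomic 1-type of an element, and $\tp[a,b]$ for the atomic 2-type of a pair of distinct elements.

Partial orders are strict, and $x \sim y$ means that $x$ and $y$ are \emph{incomparable}: distinct, with neither below the other. For non-empty sets, $X<Y$ means that $x<y$ for all $x \in X$ and $y \in Y$. We put
\begin{align*}
\dn X &= \set{y \mid y \leq x \text{ for some } x \in X}, & \lb(X) &= \set{y \mid \set{y} < X},
\end{align*}
define $\up X$ and $\ub(X)$ dually, and omit braces around singletons.

Distinct elements $a$, $b$ of a structure have \emph{order-type} $\equiv$, $<$, $>$ or $\sim$ according as both, only the first, only the second or neither of $\ft(a,b)$ and $\ft(b,a)$ hold. The same terminology applies to 2-types. The \emph{cliques} are the classes of the equivalence relation ``$a=b$ or $a \equiv b$''; they are partially ordered by $<$. A \emph{cell} is a structure with exactly one clique. If we replace the nodes of a partial order by disjoint cells, and let $\ft$ hold between different cells as the order dictates, then $\ft$ is transitive and its cliques are those cells.

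A sentence is in \emph{normal form} if it has the shape
\begin{equation}
\forall x \forall y (x = y \vee \eta) \wedge \bigwedge_{h=0}^{m-1} \forall x \exists y (x \neq y \wedge \theta_h),
\label{eq:nf}
\end{equation}
with $m \geq 1$ and $\eta$, $\theta_h$ quantifier-free. One-element models can be searched for directly, so the next lemma lets us confine attention to such sentences.

\begin{lemma}[Scott; see~\cite{GKV}]
From an $\LT{1}$-sentence one can compute in polynomial time a normal-form sentence satisfiable over the same domains of cardinality at least~$2$.
\label{lma:nf}
\end{lemma}

\begin{lemma}[Szwast and Tendera~\cite{ST19}; see also {\cite[Sec.~5]{PH}}]
Every \textup{(}finitely\textup{)} satisfiable normal-form $\LT{1}$-sentence $\phi$ has a \textup{(}finite\textup{)} model whose cliques have size at most exponential in $\sizeOf{\phi}$.
\label{lma:cliques}
\end{lemma}

We also use propositional temporal logic over $(\mathbb{R},<)$, with atoms denoting arbitrary sets of reals. The formula $\alpha \until \beta$ (``until'') holds at $x$ if $\beta$ holds at some $y>x$ and $\alpha$ holds throughout the open interval $(x,y)$. The connective ``since'' is its mirror image. Thus $\Diamond^+\beta := \top \until \beta$ says that $\beta$ holds at some later point, and $K^+\beta := \neg(\neg\beta \until \top)$ says that $\beta$ holds at later points arbitrarily close by. Their mirror images are written $\Diamond^-$ and $K^-$.

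\begin{lemma}[Reynolds~\cite{Rey}]
Satisfiability over $(\mathbb{R},<)$ for temporal logic with until and since is in \PSpace.
\label{lma:reynolds}
\end{lemma}

Since ``everywhere'' is expressible, sub-formulas can be named by fresh atoms. Hence Lemma~\ref{lma:reynolds} still holds if formulas are measured by their number of distinct sub-formulas.

\section{Partial orders labelled with sets of colours}
\label{sec:po}

In this section we solve a combinatorial problem about partial orders with $N$ colours in space exponential in $N$ (Theorem~\ref{theo:po}). We treat finite and arbitrary orders together. The \emph{dual} of a statement is obtained by reversing the order.

\subsection{Specifications and sorts}

Fix a set of $N \geq 1$ \emph{colours}. A \emph{label} is a quadruple $\lambda = (C,D,U,I)$ of sets of colours, and a \emph{specification} is a set $\bL$ of labels. If an object $x$ has a label, we denote its components by $C(x)$, $D(x)$, $U(x)$ and $I(x)$. A \emph{realization} of $\bL$ is a non-empty partial order whose nodes have labels in $\bL$, such that, for every node $x$,
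\[
D(x) = \bigcup_{y<x} C(y), \qquad U(x) = \bigcup_{y>x} C(y), \qquad I(x) = \bigcup_{y \sim x} C(y).
\]
We call $y$ a \emph{$d$-node} if $d \in C(y)$, and say that $d$ \emph{occurs} in any set containing a $d$-node.

A label $\lambda$ \emph{precedes} $\mu$ if $C(\lambda) \cup D(\lambda) \subseteq D(\mu)$ and $C(\mu) \cup U(\mu) \subseteq U(\lambda)$. This relation is transitive. The labels \emph{clash} if $C(\lambda) \not\subseteq I(\mu)$ or $C(\mu) \not\subseteq I(\lambda)$. In a realization, $x<y$ implies that the label of $x$ precedes that of $y$, and the labels of incomparable nodes never clash.

A \emph{sort system} for $\bL$ is a finite set $S$ of \emph{sorts}, each with a label in $\bL$ and each classed as a \emph{free sort} or a \emph{chain sort}, together with relations $\lhd$ (``may lie below'') and $\ll$ (``must lie below'') on $S$ satisfying:
\begin{enumerate}[(S1)]
\item $\lhd$ is transitive, and if $s \lhd t$ then the label of $s$ precedes that of $t$;
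\item $\ll$ is irreflexive and included in $\lhd$, and each of $s \lhd t \ll u$ and $s \ll t \lhd u$ implies $s \ll u$;
\item if $s$ is free and clashes with $t$, then $s \ll t$ or $t \ll s$.
\end{enumerate}
A \emph{sorted order} is a partial order in which each node $x$ has a sort $s_x$, and thereby a label, such that:
\begin{enumerate}[(O1)]
\item $s_x \ll s_y$ implies $x<y$, and $x<y$ implies $s_x \lhd s_y$;
\item distinct nodes whose sorts are equal or clashing chain sorts are comparable.
\end{enumerate}
We identify a sort with the set of its nodes. By (O2), a chain sort is indeed a chain.

\begin{lemma}
A non-empty sorted order is a realization of $\bL$ provided that every node $x$ has a $d$-node above it for each $d \in U(x)$, below it for each $d \in D(x)$, and incomparable to it for each $d \in I(x)$.
\label{lma:witnesses}
\end{lemma}
\begin{proof}
If $x<y$, then (O1) and (S1) give $C(x) \subseteq D(y)$ and $C(y) \subseteq U(x)$. If $x \sim y$, their labels do not clash, by (S3), (O1) and (O2); so $C(y) \subseteq I(x)$. The reverse inclusions are the hypothesis.
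\end{proof}
We call the nodes demanded in Lemma~\ref{lma:witnesses} \emph{upper}, \emph{lower} and \emph{incomparable witnesses}.

\subsection{Sorting a realization}

Fix a realization $P$ of $\bL$. We shall turn it into a sorted order with few sorts and well-placed witnesses. For each colour $c$, let
\[
Z_c = \set{x \in P \mid c \in C(x) \text{ or } c \notin I(x)}.
\]
A \emph{$c$-layer} is a connected component of the graph $(Z_c,\sim)$.

\begin{lemma}
The $c$-layers are linearly ordered by $<$. If a $c$-layer contains a $c$-node and also a node $y$, possibly the same one, with $c \notin I(y)$, then it is a singleton.
\label{lma:layers}
\end{lemma}
\begin{proof}
Nodes in different $c$-layers are comparable. If $x \sim x'$ lie in one layer and $y>x$ in another, then $y>x'$, since otherwise $x<y<x'$. This, its dual and connectedness give the first statement. For the second, if $x$ is a $c$-node and $x \sim x' \in Z_c$, then $c \in I(x')$, and so $x'$ is a $c$-node too. Thus, in a non-singleton $c$-layer containing a $c$-node, every node $y$ is incomparable to a $c$-node, and has $c \in I(y)$.
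\end{proof}

The \emph{profile} of a $c$-layer $R$ consists of the set of colours occurring in $\dn R$ and the set of colours occurring in $\up R$. As $R$ increases, the former can only grow and the latter only shrink. So the $c$-layers fall into at most $2N+1$ intervals of constant profile, which we call \emph{runs}. The first and last layers of a run, where they exist, are \emph{end segments}. The union of its other layers, if there are any, is an \emph{inner segment}. Over all colours $c$, there are at most $3N(2N+1)$ segments. Constancy of the profile has the following consequence.
\begin{itemize}
\item[($\dagger$)] Let $y$ lie in a layer $R$ of an inner segment $\sigma$, and let $d \in C(y) \cup U(y)$. Then the run of $\sigma$ has a layer $R'>R$, and $d$ occurs in $\up R'$ for every such layer. In particular, $d$ occurs in $\ub(R)$; and if the run has a last layer, $d$ occurs in $\ub(\sigma)$.
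\end{itemize}

The \emph{kind} of a node records its label and, for each segment $\sigma$, which of the sets $\sigma$, $\dn\sigma$, $\up\sigma$, $\lb(\sigma)$, $\ub(\sigma)$ contain it. We consider only kinds that occur in $P$, and identify them with sets of nodes. There are $2^{O(N^2)}$ of them. A \emph{cut} is a pair $(A,B)$ of the form $(\dn\sigma,\ub(\sigma))$ or $(\lb(\sigma),\up\sigma)$, with $\sigma$ a segment. Here $A$ is closed downwards, $B$ is closed upwards, and each node of $A$ is below each node of $B$. For kinds $s$ and $t$, define:
\begin{itemize}
\item $s \lhd t$ if the label of $s$ precedes that of $t$ and, for every cut $(A,B)$, $t \subseteq A$ implies $s \subseteq A$, and $s \subseteq B$ implies $t \subseteq B$;
\item $s \ll t$ if $s \subseteq A$ and $t \subseteq B$ for some cut $(A,B)$.
\end{itemize}
With kinds in the role of sorts, (O1), (S1) and (S2) follow directly.

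A kind is \emph{inner} if it is included in some inner segment. Any other kind is \emph{solitary} if its label clashes with itself, and \emph{free} otherwise. We apply the same words to nodes. If $x$ is solitary, pick $c \in C(x) \setminus I(x)$. By Lemma~\ref{lma:layers}, $\set{x}$ is a $c$-layer, and hence an end segment. Therefore:
\begin{itemize}
\item[($\ddagger$)] A solitary kind has just one node. If $x<y$ have kinds $s$ and $t$, and either is solitary, then $s \ll t$.
\end{itemize}

Condition (S3) holds as well. Suppose that $s$ is free and clashes with $t$ on account of the colour $c$, and pick $x \in s$, $y \in t$. These nodes are distinct and belong to $Z_c$, so they lie in different $c$-layers by Lemma~\ref{lma:layers}. The layer of $x$ is an end segment $\sigma$, and $y \in \ub(\sigma) \cup \lb(\sigma)$. Hence $s \ll t$ or $t \ll s$.

Now partition $P$ into \emph{blocks}. Two nodes of the same inner kind $s$ belong to the same block if they lie in the same $c$-layer for every $c$ with $s \subseteq Z_c$. Each free or solitary node is a block by itself. For blocks, $X \leq Y$ means $X=Y$ or $X<Y$.

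\begin{lemma}
Let $X$ be a block of kind $s$, and let $d \in U(s)$. There is a block $Y>X$, of a kind $t$ with $d \in C(t)$, such that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $s \ll t$;
\item[\textup{(b)}] $t$ is free;
\item[\textup{(c)}] $t$ is inner, and whenever a block $Z$ of kind $u$ satisfies $Y' \leq Z$ for all blocks $Y'$ of kind $t$, we have $t \ll u$.
\end{itemize}
If $P$ is finite, we can secure \textup{(a)} or the following strengthening of \textup{(b)}:
\begin{itemize}
\item[\textup{(b$'$)}] $s$ and $t$ are both free, and $t \lhd s$ fails.
\end{itemize}
\label{lma:blocks}
\end{lemma}
\begin{proof}
Let $W$ be the set of $d$-nodes in $\ub(X)$. It is non-empty: by ($\dagger$) if $s$ is inner, and because $X$ is a singleton otherwise.

Suppose that neither (a) nor (b) can be secured. Then every node of $W$ is inner, by ($\ddagger$). Choose $y \in W$ so that $W \cap \up y$ meets as few inner segments as possible, and let $\sigma$ be an inner segment containing $y$. Since $X \subseteq \dn\sigma$, a $d$-node in $\ub(\sigma)$ would give (a). So, by ($\dagger$), the run of $\sigma$ has no last layer.

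We claim that each layer of $\sigma$ lies below some node of $W \cap \sigma$. If not, then, as there is no last layer, some layer $R'$ of $\sigma$ lies above all of $W \cap \sigma$. By ($\dagger$), there is a $d$-node $y' \in \up R'$. Then $y<y' \in W$, and $W \cap \up y'$ misses $\sigma$, contrary to the choice of $y$.

There are finitely many kinds, so the claim holds with $W \cap \sigma$ replaced by a single kind $t \subseteq \sigma$ with $d \in C(t)$. Each block of kind $t$ lies within one layer of $\sigma$. Hence each layer of $\sigma$ lies below some block of kind $t$. Take $Y$ to be such a block above the layer of $y$. Any block $Z$ as in (c) is included in $\ub(\sigma)$, whence $t \ll u$.

Now let $P$ be finite. If $s$ is solitary, ($\ddagger$) gives (a). If $s$ is inner, ($\dagger$) gives (a), because every run has a last layer. If $s$ is free, let $y$ be maximal in $W$, so that $d \notin U(y)$. By ($\dagger$), $y$ is not inner. If it is solitary, we have (a). If it is free, we have (b$'$), since $U(s) \not\subseteq U(y)$.
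\end{proof}

Say that a chain sort $T$ of a sorted order is \emph{open above} if $T \subseteq \dn z$ implies $T \ll s_z$ for every node $z$.

\begin{lemma}
If $\bL$ has a realization, then it has one which is a sorted order with $2^{O(N^2)}$ sorts, all non-empty, and which has the following property and its dual. For each node $x$ and each $d \in U(x)$, there is a $d$-node $y>x$ such that \textup{(a)}~$s_x \ll s_y$, or \textup{(b)}~$s_y$ is free, or \textup{(c)}~$s_y$ is a chain sort open above.

If $\bL$ has a finite realization, the sorted order may be taken to be finite, with $y$ always satisfying \textup{(a)} or \textup{(b$'$)}: $s_x$ and $s_y$ are free, and $s_y \lhd s_x$ fails.
\label{lma:sorted}
\end{lemma}
\begin{proof}
Call a kind \emph{doubled} if it is inner and does not clash with itself. For each block $X$ of kind $s$, take a node $(X,0)$ of sort $(s,0)$ and, if $s$ is doubled, a node $(X,1)$ of sort $(s,1)$. Put $(X,i)<(Y,j)$ if $X<Y$. Sorts inherit their labels, $\lhd$ and $\ll$ from their kinds. Free kinds give the free sorts, and all other kinds give chain sorts. Then (S1)--(S3) and (O1) are inherited from $P$.

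For (O2), distinct nodes of the same chain sort come from distinct blocks of one inner kind, and these lie in different $c$-layers for some $c$. Distinct nodes with clashing labels also come from distinct blocks, and these lie in different $c$-layers for the colour $c$ causing the clash, by Lemma~\ref{lma:layers}. Either way, the nodes are comparable.

Lemma~\ref{lma:blocks} and its dual supply upper and lower witnesses of the stated forms. For incomparable witnesses, let $x \in X$ and $d \in I(x)$, and pick a $d$-node $y \sim x$ of $P$, in a block $Y$. If $Y \neq X$, then $(Y,0) \sim (X,i)$. If $Y=X$, then the kind of $X$ is doubled, and $(X,1-i)$ is a witness. Now apply Lemma~\ref{lma:witnesses}.
\end{proof}

\subsection{Certificates}

To recover a realization from a finite description, we need to know which chain sorts may lie entirely below or entirely above a node. Given a sort system, a \emph{state} is a tuple $q = (s,\Lo,\Hi,\Inc)$, where $s$ is a sort, $\Lo$ and $\Hi$ are sets of chain sorts, and $\Inc$ is a set of sorts, such that:
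\begin{enumerate}[(Q1)]
\item $\Lo$ contains every chain sort $T \ll s$, and each $T \in \Lo$ satisfies $T \lhd s$ or $T=s$; dually for $\Hi$;
\item each colour of $I(s)$ is in $C(t)$ for some $t \in \Inc$, and no $t \in \Inc$ satisfies $t \ll s$, $s \ll t$ or $t \in \Lo \cup \Hi$.
\end{enumerate}
We denote the components by $s_q$, $\Lo(q)$, $\Hi(q)$ and $\Inc(q)$, and speak of \emph{free states} and \emph{chain states} according to $s_q$. Write $q \lhd q'$ if
\[
s_q \lhd s_{q'}, \qquad \Lo(q) \subseteq \Lo(q'), \qquad \Hi(q) \supseteq \Hi(q').
\]
This relation is transitive. If $s_q \ll s_{q'}$ and $T \in \Lo(q)$, then (Q1) and (S2) give $T \ll s_{q'}$, so that $T \in \Lo(q')$. Together with the dual argument, this shows:
\begin{equation}
s_q \ll s_{q'} \quad\text{implies}\quad q \lhd q'.
\label{eq:must}
\end{equation}

Let $\bQ$ be a non-empty set of states containing at least one state of each sort. A chain sort $T$ is \emph{rising} if, for all $q \in \bQ$, $T \in \Lo(q)$ implies $T \ll s_q$. We call $\bQ$, together with its sort system, a \emph{certificate} for $\bL$ if the following condition and its dual hold.
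\begin{itemize}
\item[(C)] For all $q \in \bQ$ and $d \in U(s_q)$, there is $q' \in \bQ$ with $q \lhd q'$ and $d \in C(s_{q'})$ such that (a)~$s_q \ll s_{q'}$, or (b)~$s_{q'}$ is free, or (c)~$s_{q'}$ is rising.
\end{itemize}
The certificate is \emph{finitary} if $q'$ can always be chosen to satisfy (a) or (b$'$): $s_q$ and $s_{q'}$ are free, and $s_{q'} \lhd s_q$ fails; and dually.

A \emph{stage} over $\bQ$ is a sorted order in which each node $x$ has a state $q_x \in \bQ$ of sort $s_x$, such that:
\begin{enumerate}[(G1)]
\item every chain state in $\bQ$ is the state of some node;
\item $x<y$ implies $q_x \lhd q_y$;
\item for every chain sort $T$, $T \subseteq \dn x$ implies $T \in \Lo(q_x)$, and $T \subseteq \up x$ implies $T \in \Hi(q_x)$;
\item for every chain sort $T \in \Inc(q_x)$, some node of $T$ is incomparable to $x$.
\end{enumerate}
A \emph{spine} is a stage, possibly empty, with no nodes of free sort. Notice that a spine is not required to contain upper or lower witnesses.

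\begin{lemma}
If $\bL$ has a realization, then it has a certificate with $2^{O(N^3)}$ states over which there is a spine. If $\bL$ has a finite realization, the certificate may be taken to be finitary and the spine finite.
\label{lma:extract}
\end{lemma}
\begin{proof}
Work in the sorted order of Lemma~\ref{lma:sorted}. With $T$ ranging over chain sorts, put
\[
\Lo(x) = \set{T \mid T \subseteq \dn x}, \qquad \Lo_0(s) = \set{T \mid T \ll s},
\]
and define $\Hi(x)$ and $\Hi_0(s)$ dually. Choose an incomparable witness for $x$ for each colour in $I(x)$, and let $\Inc(x)$ be the set of their sorts. Then $(s_x,\Lo(x),\Hi(x),\Inc(x))$ is a state, which we call the \emph{true state} of $x$.

Free nodes may have too many true states, so we approximate them. Let $\mathbf{A}$ consist of $\emptyset$ and the sets $\Lo(z)$ for nodes $z$ of chain sort. Define $\mathbf{B}$ likewise using $\Hi$. Since $\Lo$ and $\Hi$ are monotone along each chain, both families have at most $|S|(|S|+1)+1$ members. To a node of chain sort, \emph{attach} just its true state. To a node $x$ of free sort, attach all the states
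\begin{equation}
\bigl(s_x,\ \Lo_0(s_x) \cup A,\ \Hi_0(s_x) \cup B,\ \Inc(x)\bigr)
\label{eq:attached}
\end{equation}
with $A \in \mathbf{A}$, $A \subseteq \Lo(x)$, $B \in \mathbf{B}$ and $B \subseteq \Hi(x)$. The true state of a node of chain sort also has this form. Let $\bQ$ be the set of attached states. Then
\[
|\bQ| \leq |S| \cdot |\mathbf{A}| \cdot |\mathbf{B}| \cdot (|S|+1)^N = 2^{O(N^3)}.
\]
The nodes of chain sort, with their true states, form a spine. Moreover, every chain sort that is open above is rising.

To check (C), let $q$ be the state~\eqref{eq:attached}, attached to $x$, and let $y>x$ be the $d$-node given by Lemma~\ref{lma:sorted}. By (S2), $\Lo_0(s_x) \subseteq \Lo_0(s_y)$ and $\Hi_0(s_x) \supseteq \Hi_0(s_y)$. In case (a), any state attached to $y$ will do, by~\eqref{eq:must}. In cases (b) and (b$'$), take
\[
q' = \bigl(s_y,\ \Lo_0(s_y) \cup A,\ \Hi_0(s_y),\ \Inc(y)\bigr),
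\]
which is attached to $y$ because $A \subseteq \Lo(x) \subseteq \Lo(y)$. In case (c), let $T = s_y$. For each chain sort $T' \notin \Hi_0(T)$, pick $z \in T'$. As $T$ is open above, all sufficiently high nodes of $T$ lie outside $\dn z$. Moving $y$ upwards in $T$, we may therefore assume $\Hi(y) = \Hi_0(T)$. Then $\Hi(y) \subseteq \Hi(q)$ and $\Lo(q) \subseteq \Lo(x) \subseteq \Lo(y)$, so the true state of $y$ serves as $q'$. The dual of (C) is checked symmetrically.
\end{proof}

\subsection{From certificates to realizations}

We now prove the converse of Lemma~\ref{lma:extract}, starting with the finite case.

\begin{lemma}
If there is a finite spine over a finitary certificate for $\bL$, then $\bL$ has a finite realization.
\label{lma:finite}
\end{lemma}
\begin{proof}
Add to the spine two nodes $(s,0)$ and $(s,1)$ of each free sort $s$, and give them any state in $\bQ$ of that sort. Put $x<y$ if: (i)~$s_x \ll s_y$; or (ii)~$x<y$ in the spine; or (iii)~$x=(s,i)$ and $y=(t,i)$, where $s \lhd t$ holds and $t \lhd s$ fails. This relation is irreflexive, and each clause implies $s_x \lhd s_y$. Suppose $x<y<z$. If either step uses (i), then $s_x \ll s_z$ by (S2). Otherwise both use (ii) or both use (iii), and each of these clauses is transitive. Thus we have a sorted order, with no empty sort, inducing the original order on the spine.

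Upper and lower witnesses are provided by clause (i) in case (a), and by clause (iii) in case (b$'$). By (Q2), it remains to find a node incomparable to $x$ in each sort $t \in \Inc(q_x)$. Clause (i) relates $x$ to no node of sort $t$. If $s_x$ and $t$ are both chain sorts, use (G4). If both are free and $x=(s,i)$, use $(t,1-i)$. Otherwise any node of sort $t$ will do. Lemma~\ref{lma:witnesses} completes the proof.
\end{proof}

In the general case we use two operations on stages. The first adds a node, and the second adds comparabilities. Both have duals.

\begin{lemma}
Given a stage and a free state $q \in \bQ$, we can obtain a new stage by adding a node $y$ of state $q$, leaving the order on the old nodes unchanged. If an old node $x$ with $q_x \lhd q$ is specified, we can arrange that $x<y$.
\label{lma:node}
\end{lemma}
\begin{proof}
Let $A = \set{u \mid s_u \ll s_q} \cup \dn x$, omitting $\dn x$ if no $x$ is specified, and let $B = \set{v \mid s_q \ll s_v}$. By (O1) and (S2), $A$ is closed downwards and $B$ upwards. For $u \in A$ and $v \in B$ we have $s_u \lhd s_q \ll s_v$, so that $u<v$ already. Placing $y$ above exactly $A$ and below exactly $B$ therefore yields a partial order.

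Conditions (O1), (O2), (G1) and (G2) hold, using~\eqref{eq:must}. Conditions (G3) and (G4) need checking only at $y$. Let $T$ be a chain sort. If $T \subseteq A$, then $T \ll s_q$ or $T \subseteq \dn x$, and in both cases $T \in \Lo(q)$. If $T$ so much as meets $B$, then $T \in \Hi(q)$. This gives (G3). If $T \in \Inc(q)$, it follows from (Q2) that $T$ misses $B$ and has a node outside $A$. This gives (G4).
\end{proof}

\begin{lemma}
Let $x$ be a node of a stage and $F$ a finite set of nodes. Suppose $q_x \lhd q \in \bQ$, where $T = s_q$ is rising. Then the order can be enlarged to give a stage in which $x$ lies below a node of $T$, and in which the order on $F$ is unchanged.
\label{lma:edge}
\end{lemma}
\begin{proof}
Throughout, order symbols refer to the old order. For each chain sort $R \not\subseteq \dn x$, choose $z_R \in R \setminus \dn x$. Add $x$ and all the $z_R$ to $F$. If $v \in F$ and $T \ll s_v$ fails, then $T \notin \Lo(q_v)$, because $T$ is rising, and so $T \not\subseteq \dn v$ by (G3). Also, some node of $T$ has state $q$, by (G1). Since $T$ is a chain and $F$ is finite, a sufficiently high $b \in T$ therefore satisfies $q_x \lhd q_b$ and
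\begin{equation}
\text{if $v \in F$ and $b \leq v$, then $T \ll s_v$.}
\label{eq:high}
\end{equation}
In particular $b \not\leq x$, as otherwise $s_x \lhd T \ll s_x$, contrary to (S2). Adding all pairs in $\dn x \times \up b$ thus yields a partial order. If $u \leq x$ and $b \leq v \in F$, then $s_u \lhd T \ll s_v$, so that $u<v$ already. Hence the order on $F$ is unchanged. Since $q_x \lhd q_b$, (G2) is preserved, and so are (O1), (O2) and (G1).

For (G3), the down-set of a node $v$ changes only if $b \leq v$, and then becomes $\dn v \cup \dn x$. A chain $R$ included in this union is included in $\dn v$ or in $\dn x$. Since $\Lo(q_x) \subseteq \Lo(q_v)$, we get $R \in \Lo(q_v)$ either way. Up-sets are treated symmetrically.

For (G4), let $R \in \Inc(q_v)$ be a chain sort, and let $z \in R$ satisfy $z \sim v$. If $z$ and $v$ become comparable, one of two cases obtains.

\smallskip\noindent
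Case 1: $z \leq x$ and $b \leq v$. By (Q2), $R \notin \Lo(q_v) \supseteq \Lo(q_x)$, so $z_R$ is defined, by (G3). If $b \leq z_R$, then $s_x \lhd T \ll R$ by~\eqref{eq:high}, giving $x<z$, which is false. Hence $z_R \notin \dn x \cup \up b$. As $R$ is a chain and $z \leq x$, we have $z<z_R$. Now $z_R \leq v$ would give $z<v$, and $v \leq z_R$ would give $b \leq z_R$. So $z_R \sim v$.

\smallskip\noindent
Case 2: $v \leq x$ and $b \leq z$. Then $z \not\leq x$, so $z_R$ is defined. If $b \leq z_R$, we get $x<z$ as before, and hence $v<z$, which is false. Again $z_R \notin \dn x \cup \up b$. As $b \leq z$, we have $z_R<z$. Now $v \leq z_R$ would give $v<z$, and $z_R \leq v$ would give $z_R \leq x$. So $z_R \sim v$.

\smallskip\noindent
In both cases, no added pair involves $z_R$, so it remains incomparable to $v$.
\end{proof}

\begin{lemma}
If there is a spine over a certificate for $\bL$, then $\bL$ has a realization.
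\label{lma:general}
\end{lemma}
\begin{proof}
Being a spine is a first-order property, so we may start with a countable one. Use Lemma~\ref{lma:node} to add a node of each free state; now no sort is empty. We build a sequence of stages together with a growing finite set $F$ of nodes, initially empty. Each step serves one request for a witness, consisting of a node $x$, a colour $d$ and a direction.

For $d \in U(x)$, take the state $q'$ given by (C) for $q_x$. In case (a), a witness is already present. In case (b), apply Lemma~\ref{lma:node}. In case (c), apply Lemma~\ref{lma:edge} with the current set $F$. Requests with $d \in D(x)$ are served dually.

For $d \in I(x)$, take $t \in \Inc(q_x)$ with $d \in C(t)$. If $t$ is a chain sort, (G4) provides a node $y \sim x$ of sort $t$. If $t$ is free, add a node $y$ of sort $t$ as in the proof of Lemma~\ref{lma:node}, specifying no old node; then $y \sim x$ by (Q2). In both cases, put $x$ and $y$ into $F$, so that they stay incomparable at all later stages.

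Only countably many requests arise, and we schedule them so that each is eventually served. The union of the stages is a partial order satisfying (O1) and (O2), in which every node has all its witnesses. Apply Lemma~\ref{lma:witnesses}.
\end{proof}

\subsection{Finding a spine}
\label{subsec:spines}

Fix a certificate $\bQ$. Conditions (G3) and (G4) survive the removal of comparabilities, so we need only look for spines having as few as possible. Call chain sorts $s$ and $t$ \emph{linked} if they are equal, or clash, or satisfy $s \ll t$ or $t \ll s$. A \emph{trace} is a partial function $x \mapsto q_x$ from $\mathbb{R}$ to the chain states in $\bQ$. In this subsection, $<$ is the order of the reals. On the domain of a trace, let $\prec$ be the transitive closure of the relation ``$x<y$ and the sorts of $x$ and $y$ are linked''. It is a partial order.

\begin{lemma}
There is a \textup{(}finite\textup{)} spine over $\bQ$ if and only if there is a \textup{(}finite\textup{)} trace such that: \textup{(i)}~every chain state occurs; \textup{(ii)}~if $x<y$ have linked sorts, then $q_x \lhd q_y$; and \textup{(iii)}~$\prec$ satisfies \textup{(G3)} and \textup{(G4)}.
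\label{lma:trace}
\end{lemma}
\begin{proof}
Take a countable spine, extend its order to a linear order, and embed that in $\mathbb{R}$. Distinct nodes with linked sorts are comparable in the spine, by (O1) and (O2). Hence (ii) follows from (G2), and $\prec$ is included in the order of the spine, which gives (iii). Condition (i) is (G1).

Conversely, given such a trace, order its domain by $\prec$. Condition (O2) is immediate, and (ii) gives (G2) and the second half of (O1). For the first half, let $s_x \ll s_y$. Then $x \neq y$, and $y<x$ would give $s_y \lhd s_x \ll s_y$, contrary to (S2). So $x<y$, and hence $x \prec y$.
\end{proof}

We regard traces as temporal structures, with one atom for each chain state. A sort abbreviates the disjunction of its states.

\begin{lemma}
For chain sorts $s$ and $T$, we can construct in polynomial time \textup{(}sharing sub-formulas\textup{)} a temporal formula $\rho^+_{s,T}$ with the following property. In any trace, it holds at a point $x$ of sort $s$ if and only if some $z>x$ of sort $T$ has $x \not\prec z$.
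\label{lma:rho}
\end{lemma}
\begin{proof}
A string $v = r_1 \cdots r_k$ of chain sorts ($k \geq 0$) is a \emph{walk from $s$} if consecutive members of $s,r_1,\dots,r_k,T$ are linked. It \emph{appears} in an interval if that interval contains points $y_1< \dots <y_k$ of sorts $r_1,\dots,r_k$. For $x<z$ of sorts $s$ and $T$, we have $x \prec z$ just in case some walk from $s$ appears in $(x,z)$. Cutting out repetitions, we may bound its length by the number $\ell$ of chain sorts.

For a string $v$ and any real $x$, let $A_v(x)$ say that there is a $T$-point after $x$, and that $v$ appears in $(x,z)$ for every $T$-point $z>x$. These intervals are nested, and there are finitely many walks of length at most $\ell$. So the property to be expressed is that $\Diamond^+T$ holds at $x$, but $A_v(x)$ fails for every walk $v$ from $s$ of length at most $\ell$.

For the empty string, $A_v$ is $\Diamond^+T$. We claim that $A_{rv}$ is equivalent to $X_r(A_v)$, where
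\[
X_r(\psi) := (K^+r \wedge \psi) \vee \bigl(\neg T \until (\neg T \wedge (r \vee K^+r) \wedge \psi)\bigr).
\]
Indeed, $X_r(A_v)$ holds at $x$ just in case there is $e \geq x$ such that $(x,e]$ has no $T$-point, $A_v(e)$ holds, and either $K^+r$ holds at $e$, or $e>x$ and $e$ is an $r$-point.

Suppose $A_{rv}(x)$, and let $e$ be the infimum of the $r$-points after $x$. For each $T$-point $z>x$, there is an $r$-point $y \in (x,z)$ with $v$ appearing in $(y,z)$. Since $e \leq y$, we have $e<z$, and $v$ appears in $(e,z)$. Thus $e$ is as required. Conversely, given such an $e$, there is a $T$-point after $x$, and every such point $z$ lies after $e$. So $v$ appears in $(e,z)$. Prefixing either $e$ or an $r$-point sufficiently close to $e$, we see that $rv$ appears in $(x,z)$. This proves the claim.

For each chain sort $t$, let $\gamma_{t,0}$ be $\Diamond^+T$ if $t$ is linked to $T$, and $\bot$ otherwise. Put
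\[
\gamma_{t,j+1} := \gamma_{t,0} \vee \bigvee \set{X_r(\gamma_{r,j}) \mid r \text{ is linked to } t}.
\]
Since $X_r$ distributes over finite disjunctions, $\gamma_{t,j}$ is equivalent to the disjunction of the $A_v$ over all walks $v$ from $t$ of length at most $j$. Take $\rho^+_{s,T} := \Diamond^+T \wedge \neg\gamma_{s,\ell}$.
\end{proof}

\begin{lemma}
Whether there is a spine over a given certificate, and whether there is a finite one, can be decided in polynomial space.
\label{lma:spine}
\end{lemma}
\begin{proof}
We express the conditions of Lemma~\ref{lma:trace}. Let $\rho^-_{s,T}$ be the mirror image of $\rho^+_{s,T}$. Assert that each chain state holds somewhere, that no two hold at the same point, and that the following hold everywhere, for all chain states $q$, $q'$ and chain sorts $T$:
\begin{align*}
q &\rightarrow \neg\Diamond^+ q' && \text{if $s_q$, $s_{q'}$ are linked and $q \lhd q'$ fails;}\\
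q &\rightarrow \Diamond^+T \vee \rho^-_{s_q,T} && \text{if $T \notin \Lo(q)$;}\\
q &\rightarrow \Diamond^-T \vee \rho^+_{s_q,T} && \text{if $T \notin \Hi(q)$;}\\
q &\rightarrow \rho^+_{s_q,T} \vee \rho^-_{s_q,T} && \text{if $T \in \Inc(q)$.}
\end{align*}
The first line expresses (ii), the next two (G3), and the last (G4).

For finiteness, let $\delta$ be the disjunction of all chain states. Assert in addition that $\neg K^+\delta \wedge \neg K^-\delta$ holds everywhere, and that $\neg\Diamond^+\delta$ and $\neg\Diamond^-\delta$ each hold somewhere. This says that the domain of the trace is bounded and has no accumulation point, which means that it is finite. Now apply Lemma~\ref{lma:reynolds}.
\end{proof}

\begin{theorem}
Whether a specification over $N$ colours has a realization, and whether it has a finite realization, can both be decided in space $2^{O(N^3)}$.
\label{theo:po}
\end{theorem}
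\begin{proof}
Enumerate the (finitary) certificates within the bound of Lemma~\ref{lma:extract}. Each can be written down and checked in space $2^{O(N^3)}$. Test each for a (finite) spine by Lemma~\ref{lma:spine}. Correctness follows from Lemmas~\ref{lma:extract}, \ref{lma:finite} and~\ref{lma:general}.
\end{proof}

\section{Two-variable logic with one transitive relation}
\label{sec:upper}

We now show that both decision problems for $\LT{1}$ are in \TwoExpSpace{} (Theorem~\ref{theo:upper}), by reducing them to specifications with exponentially many colours. The main task is to eliminate the binary predicates other than $\ft$. For this, we make the 2-type joining an element to its witness depend only on their colours.

Fix a sentence $\phi$ of the form~\eqref{eq:nf}, and let $n$ be the bound on clique size from Lemma~\ref{lma:cliques}. A 2-type is \emph{legal} if it entails $\eta(x,y) \wedge \eta(y,x)$. An \emph{$h$-witness} for $a$ is an element $b \neq a$ such that $\theta_h[a,b]$ holds. A \emph{witness system} for a model consists of partial functions $w_0,\dots,w_{m-1}$, where $w_h(a)$ is defined just when $a$ has no $h$-witness in its own clique, and is then an $h$-witness for $a$. The pairs $(a,w_h(a))$ and $(w_h(a),a)$ are its \emph{witness pairs}.

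\begin{lemma}
There is a bound $N$, exponential in $\sizeOf{\phi}$, with the following property. If $\phi$ has a \textup{(}finite\textup{)} model, then it has a \textup{(}finite\textup{)} model with cliques of size at most $n$, a witness system, and a colouring $\kappa$ of the elements with at most $N$ colours, such that $\kappa(a)$ determines $\tp[a]$ and, on witness pairs, $(\kappa(a),\kappa(b))$ determines $\tp[a,b]$.
\label{lma:colour}
\end{lemma}
\begin{proof}
Let $\fA_0$ be a (finite) model with cliques of size at most $n$, and let $k$ be the number of 1-types. For $r \in \set{<,\sim}$, call a clique \emph{$r$-repeatable} if, for all 1-types $\alpha$, $\beta$ realized in it (possibly equal), some pair of elements of $\fA_0$ with 1-types $\alpha$, $\beta$ has order-type $r$. A clique which is repeatable in neither sense is \emph{royal}. Suppose $\alpha,\beta$ show that a clique is not $<$-repeatable, and $\alpha',\beta'$ that it is not $\sim$-repeatable. A second clique realizing all four 1-types could be neither above, nor below, nor incomparable to the first. So there are at most $k^4$ royal cliques.

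Replace every non-royal clique by $m$ copies, numbered from $0$ to $m-1$. Arrange these in a chain if the clique is $<$-repeatable, and in an anti-chain otherwise, joining their elements by suitable 2-types realized in $\fA_0$. Elements originating in different cliques keep the 2-types of their originals. In the resulting structure $\fA$, the relation $\ft$ is transitive, the cliques have size at most $n$, and all 2-types are legal. If $a$ has no $h$-witness in its clique, then its original has an $h$-witness $b$ in another clique of $\fA_0$. Let $w_h(a)$ be $b$ if that clique is royal, and the $h$th copy of $b$ otherwise. Thus $\fA \models \phi$, and we have a witness system.

Give each element $a$ a \emph{tag} $g(a)$ with two components. The first is $a$ itself if its clique is royal, and its copy number otherwise. For the second, consider the graph joining each $a$ to those elements $w_j(w_h(a))$ that are defined and differ from $a$. It has an orientation of out-degree at most $m^2$, so every finite subgraph has a vertex of degree at most $2m^2$. By induction and compactness, it has a proper colouring with $2m^2+1$ colours, which we take as the second component. Whenever the terms are defined, we then have:
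\begin{align}
g(w_j(a)) = g(w_h(a)) \quad&\text{implies}\quad w_j(a) = w_h(a), \label{eq:tag1}\\
g(w_j(w_h(a))) = g(a) \quad&\text{implies}\quad w_j(w_h(a)) = a. \label{eq:tag2}
\end{align}
Let $\kappa(a)$ record $\tp[a]$, $g(a)$ and, for each $h$, whether $w_h(a)$ is defined and, if so, $g(w_h(a))$ and $\tp[a,w_h(a)]$. There are at most $(k^4n+m)(2m^2+1)$ tags, and hence exponentially many colours.

Let $(a,b)$ and $(a',b')$ be witness pairs with $\kappa(a)=\kappa(a')$ and $\kappa(b)=\kappa(b')$. Reversing both if necessary, assume $b = w_h(a)$. If $b' = w_j(a')$, then $g(w_j(a)) = g(b') = g(b)$. So $w_j(a)=b$ by~\eqref{eq:tag1}, and $\kappa(a)=\kappa(a')$ yields $\tp[a,b] = \tp[a',b']$. If instead $a' = w_j(b')$, then $g(w_j(b)) = g(a') = g(a)$. So $w_j(b)=a$ by~\eqref{eq:tag2}, and $\kappa(b)=\kappa(b')$ yields $\tp[b,a] = \tp[b',a']$.
\end{proof}

A \emph{palette} consists of at most $N$ colours, a 1-type $\alpha_c$ for each colour $c$, and a partial function $\tau$ on pairs of colours. When defined, $\tau(c,d)$ must be a legal 2-type joining $\alpha_c$ to $\alpha_d$, of order-type other than $\equiv$, and $\tau(d,c)$ must be the result of transposing its variables. The \emph{specification of the palette} consists of all labels $(C,D,U,I)$ satisfying the following conditions.
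\begin{enumerate}[(L1)]
\item For all $c \in C$ and $d \in U$ (respectively, $d \in I$), some legal 2-type of order-type $<$ (respectively, $\sim$) joins $\alpha_c$ to $\alpha_d$.
\item There is a cell of size at most $n$, realizing only legal 2-types, with a map $\kappa$ from its elements onto $C$ satisfying $\tp[a] = \alpha_{\kappa(a)}$, such that the following holds. If $a$ has no $h$-witness in the cell, then there is a colour $d$ for which $\tau(\kappa(a),d)$ is defined and entails $\theta_h$, and $d$ belongs to $U$, $D$ or $I$ according as this 2-type has order-type $<$, $>$ or $\sim$.
\end{enumerate}

\begin{lemma}
The sentence $\phi$ has a \textup{(}finite\textup{)} model if and only if the specification of some palette has a \textup{(}finite\textup{)} realization.
\label{lma:palette}
\end{lemma}
\begin{proof}
Take the model of Lemma~\ref{lma:colour}. Let $\tau(c,d)$ be the 2-type of the witness pairs coloured $(c,d)$, if there are any. Label each clique with the sets of colours found in it, below it, above it and incomparable to it. These labels satisfy (L1) and (L2), so the partial order of cliques is a realization.

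Conversely, given a realization, replace each node by a fresh copy of the coloured cell provided by (L2). Let $a$ and $b$ belong to the cells of distinct nodes, and let $r \in \set{<,>,\sim}$ be the relation between those nodes. If $\tau(\kappa(a),\kappa(b))$ is defined and has order-type $r$, make it the 2-type of $(a,b)$. This instruction agrees with the one for $(b,a)$. Join each remaining pair by a legal 2-type of the appropriate order-type, using (L1). Then $\ft$ is transitive and all 2-types are legal. If $a$ has no $h$-witness in its cell, take $d$ from (L2). The realization has a $d$-node in the required direction, and an element coloured $d$ in the cell of that node is an $h$-witness for $a$. So we have a model of $\phi$, which is finite if the realization is.
\end{proof}

\begin{theorem}
The satisfiability and finite satisfiability problems for $\LT{1}$ are in \TwoExpSpace.
\label{theo:upper}
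\end{theorem}
\begin{proof}
Apply Lemma~\ref{lma:nf} and enumerate the palettes, each of which has exponential size. The specification of a palette is computed by testing $2^{4N}$ labels, each in exponential space. By Lemma~\ref{lma:palette}, it remains to apply Theorem~\ref{theo:po}. This takes space $2^{O(N^3)}$, which is doubly exponential in $\sizeOf{\phi}$.
\end{proof}

\section{Unary two-variable logic with one transitive relation}
\label{sec:lower}

This section supplies the matching lower bound (Theorem~\ref{theo:main}), using only $\ft$ and unary predicates. A chain of cliques will spell out a computation. Other cliques will carry each symbol forward to the corresponding position of the next configuration, counting their steps as they go.

Let $M$ be a deterministic one-tape Turing machine that halts on all inputs and uses doubly exponential space. Given an input $w$, put $k = |w|+2$. Choose $n$, polynomial in $|w|$, so that $W = 2^{2^n}-1$ exceeds $k$ and the computation fits on tape squares $0,\dots,W-1$ without visiting the first or the last. The input begins on square~$1$. Let $z_0z_1\cdots$ be the concatenation of the successive configurations, each of length $W$, with the halting configuration repeated for ever. As usual, the symbol for the scanned square includes the machine state. Taking $z_{-1}$ to be blank, we have $z_{i+W} = f(z_{i-1},z_i,z_{i+1})$ for a function $f$ depending only on $M$.

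A \emph{letter} is a tuple $(l,c,r,j)$, where $l$, $c$, $r$ are configuration symbols, $c$ does not include the rejecting state, and $0 \leq j \leq k$. It is \emph{initial} if $c=z_j$, and \emph{final} if $c$ includes the accepting state. Let $a_0 = (z_{-1},z_0,z_1,0)$. Let $H$ relate $(l,c,r,j)$ to all letters $(c,r,r',\min(j+1,k))$, and let $V$ relate it to all letters with second component $f(l,c,r)$. A word $u_0u_1\cdots$ is \emph{correct} if it is infinite or ends in a final letter, and, wherever the positions exist,
\[
u_0 = a_0, \quad u_i \text{ is initial for } i<W, \quad (u_i,u_{i+1}) \in H, \quad (u_i,u_{i+W}) \in V.
\]
By induction on $i$, the second component of $u_i$ in a correct word is $z_i$. So if a correct word exists, then $M$ accepts $w$, and the word is at least as long as the running time. Conversely, if $M$ accepts $w$, there is a finite correct word. Note that $a_0$ occurs only at the start of a correct word.

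\begin{lemma}
One can compute from $w$, in polynomial time, an equality-free $\LT{1}$-sentence $\phi_w$ whose only non-unary predicate is $\ft$, such that: \textup{(i)}~if there is a finite correct word, then $\phi_w$ has a finite model; and \textup{(ii)}~if $\phi_w$ has a model with domain $A$, then there is a correct word of length at most $|A|$.
\label{lma:lower}
\end{lemma}
\begin{proof}
Using unary predicates, give each element a \emph{phase} in $\mathbb{Z}/3\mathbb{Z}$, a \emph{letter}, a second letter called its \emph{cargo}, an $n$-bit \emph{index}, and a \emph{bit} $b$. A further predicate divides the cliques into \emph{ticks} and \emph{messengers}. The sentence $\phi_w$ says the following.
\begin{enumerate}[(F1)]
\item The relation $\ft$ is reflexive. Elements of one clique agree on phase, letter, cargo and the tick predicate.
\item No two ticks are incomparable. There is a least tick, and it has phase $0$ and letter $a_0$.
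\item For each element of a messenger, the same clique has an element with the next index modulo $2^n$. Elements of one messenger with equal indices have equal bits.
\end{enumerate}
The bits of a messenger therefore spell out a \emph{value} between $0$ and $W$. A \emph{successor} of a messenger $X$ is a messenger incomparable to $X$ whose phase is one greater.
\begin{enumerate}[(F1)]
\setcounter{enumi}{3}
\item Each messenger is incomparable to some tick, and agrees in phase and letter with every tick incomparable to it.
\item Each tick is incomparable to a messenger of value $0$ whose cargo is the letter of that tick.
\item Each messenger with value below $W$ and a non-final letter has a successor. If $Y$ is a successor of $X$, then they have the same cargo, the letters of $X$ and $Y$ are related by $H$, and the value of $Y$ is that of $X$ plus one, modulo $W+1$.
\item If a messenger has value $W$, its cargo and its letter are related by $V$. If it has value below $W$ and cargo $a_0$, its letter is initial.
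\end{enumerate}
Membership of the same clique is expressed by $\ft(x,y) \wedge \ft(y,x)$, and incomparability by $\neg\ft(x,y) \wedge \neg\ft(y,x)$. Indices are compared and incremented by quantifier-free formulas of polynomial size. The values $0$ and $W$ are recognized by quantifying over the clique. For the increment in (F6), let
\[
\mathit{carry}(x) := \forall y\bigl(\ft(x,y) \wedge \ft(y,x) \wedge \mathit{index}(y)<\mathit{index}(x) \rightarrow b(y)\bigr),
\]
and require $b(y) \leftrightarrow (b(x) \leftrightarrow \neg\mathit{carry}(x))$ whenever $x$ and $y$ have equal indices and the clique of $y$ is a successor of the clique of $x$. Thus $\phi_w$ has polynomial size and uses two variables.

For (i), let $u_0 \cdots u_\ell$ be correct. Take singleton ticks $t_j$ for $0 \leq j \leq \ell$, and messengers $X_{i,j}$ for $0 \leq i \leq j \leq \min(\ell,i+W)$. Both $t_j$ and $X_{i,j}$ have \emph{time} $j$, phase $j \bmod 3$ and letter $u_j$. The messenger $X_{i,j}$ has $2^n$ elements, cargo $u_i$ and value $j-i$. Place one clique below another just when its time is smaller, except that $X_{i,j}$ and $X_{i,j+1}$ are left incomparable. This relation is transitive, since the exceptions concern only consecutive times. The only tick incomparable to $X_{i,j}$ is $t_j$, and its only successor is $X_{i,j+1}$, where that exists. Conditions (F1)--(F7) follow.

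For (ii), take any model of $\phi_w$. The ticks form a chain. An \emph{epoch} is a maximal interval of this chain on which phase and letter are constant. The ticks incomparable to a messenger $X$ form an interval, which by (F4) is non-empty and lies within one epoch. We say that $X$ \emph{sits} at that epoch. Ticks of earlier epochs are below $X$, and ticks of later epochs are above it. Hence incomparable messengers sit at equal or adjacent epochs.

By (F2), there is a first epoch $E_0$, with phase $0$ and letter $u_0=a_0$. Suppose that $E_0,\dots,E_j$ are the first $j+1$ epochs, where $E_i$ has phase $i \bmod 3$ and letter $u_i$. If $u_j$ is final, stop. Otherwise, consider any messenger of value below $W$ sitting at $E_j$; there is one by (F5). By (F6) it has a successor, whose phase prevents it from sitting at $E_j$ or $E_{j-1}$. So there is an epoch $E_{j+1}$ immediately after $E_j$, and the successor sits there. This epoch has phase $(j+1) \bmod 3$ and a letter $u_{j+1}$ with $(u_j,u_{j+1}) \in H$.

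We obtain a word, of length at most $|A|$, that is infinite or ends in a final letter. Start from the messenger given by (F5) at $E_i$, and follow successors. For each $j \leq W$ such that $u_{i+j}$ exists, we reach a messenger at $E_{i+j}$ with cargo $u_i$ and value $j$. By (F7), the word is correct.
\end{proof}

\begin{theorem}
The satisfiability and finite satisfiability problems for $\LT{1}$ are both \TwoExpSpace-complete. Moreover, for each $r \geq 1$ there is a finitely satisfiable $\LT{1}$-sentence, of size polynomial in $r$, all of whose models have at least $2^{2^{2^r}}$ elements. The lower bounds hold for equality-free sentences in which $\ft$ is the only non-unary predicate.
\label{theo:main}
\end{theorem}
\begin{proof}
The upper bounds are Theorem~\ref{theo:upper}. By Lemma~\ref{lma:lower}, $\phi_w$ has a finite model if $M$ accepts $w$, and no model at all otherwise. Since $M$ may decide any language in \TwoExpSpace, both problems are hard for that class. Finally, let $M$ be a machine which, on an input of length $r$, marks off $2^{2^r}$ squares, counts through all binary strings of that length, and accepts. Every correct word then has length at least $2^{2^{2^r}}$, and Lemma~\ref{lma:lower} gives the required sentences.
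\end{proof}

Since (F1) makes $\ft$ reflexive, Theorem~\ref{theo:main} also holds for $\FOT$ with one pre-order. Irreflexivity is expressible too, so Theorem~\ref{theo:upper} shows that satisfiability is decidable for $\FOT$ with one partial order. Our lower bound relies on large cliques, and we do not determine the exact complexity of that weaker logic.

\end{document}
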